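\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of H\"older regularity for doubly nonlinear\\ nonlocal parabolic equations in all regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

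\begin{abstract}
We consider locally bounded, sign-changing weak solutions of
\[
\partial_t(|u|^{q-2}u)+\mathrm{P.V.}\int_{\RR^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy=0,
\]
where $K$ is measurable and comparable to $|x-y|^{-n-sp}$. Adimurthi and Modasiya proved that such solutions are H\"older continuous when $\max\{p,q,2\}<\min\{q,2\}+\frac{p-1}{1+n/(sp)}$.

We give a short, self-contained proof that covers all $p,q\in(1,\infty)$ and $s\in(0,1)$. The nonlocal ``good term'' of the energy estimate is read as a damping term in an ordinary differential inequality, and one De Giorgi iteration then converges without any smallness assumption on the level sets. No Sobolev embedding, measure shrinking lemma or Harnack inequality is used. The argument does not separate singular from degenerate exponents, or solutions near zero from solutions away from zero.
\end{abstract}

\tableofcontents

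\section{Introduction}

The subject of this note is the interior regularity of solutions to
\begin{equation}\label{maineq}
\partial_t(|u|^{q-2}u)+\mathrm{P.V.}\int_{\RR^n}|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))K(x,y,t)\,dy=0
\end{equation}
in $\Omega\times I$, where $\Omega\subset\RR^n$ is open, $I$ is an open interval, $p,q\in(1,\infty)$ and $s\in(0,1)$. The kernel is measurable and symmetric in $(x,y)$, and for some $\Lambda\ge1$ it obeys
\begin{equation}\label{kernel}
\frac{1-s}{\Lambda|x-y|^{n+sp}}\le K(x,y,t)\le\frac{(1-s)\Lambda}{|x-y|^{n+sp}}\qquad\text{a.e.}
\end{equation}

\subsection{Main theorems}

Write $Q_R=B_R\times(-R^{sp},0)$. The tail is defined in \eqref{deftail}. By translation, the origin can be any point.

\begin{theorem}\label{main}
Let $p,q\in(1,\infty)$ and $s\in(0,1)$. Every locally bounded weak solution $u$ of \eqref{maineq} has a locally H\"older continuous representative. More precisely, there are $\alpha\in(0,1)$ and $C\geq1$, depending only on $n,p,q,s,\Lambda$, with the following property. If $Q_R\subset\Omega\times I$ and $L\in(0,\infty)$ satisfies
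\[
L\ge2\|u\|_{L^\infty(Q_R)}+\Tail(u;Q_R),
\]
then for all $(x_1,t_1),(x_2,t_2)\in Q_{R/2}$,
\begin{equation}\label{mainest}
|u(x_1,t_1)-u(x_2,t_2)|\le CL\left(\frac{\max\bigl\{|x_1-x_2|,\ L^{\frac{p-q}{sp}}|t_1-t_2|^{\frac1{sp}}\bigr\}}{R\min\bigl\{1,L^{\frac{p-q}{sp}}\bigr\}}\right)^{\alpha}.
\end{equation}
\end{theorem}

The main theorem of Adimurthi and Modasiya \cite[Theorem 1.3]{AM} assumes that there is an exponent $\mfd$ with
\begin{equation}\label{AMrange}
\max\{p,q,2\}<\mfd<\min\{q,2\}+\frac{p-1}{1+\frac n{sp}},
\end{equation}
and states the estimate in terms of $\mfd$. In that notation, Theorem \ref{main} reads as follows.

\begin{corollary}\label{cor}
Let $u,\alpha,C$ be as in Theorem \ref{main}, and let $\mfd\ge\max\{p,q\}$. Suppose that $(0,0)\in\Omega\times I$, $Q_{8R}\subset\Omega\times I$, and that $L\in(0,\infty)$ satisfies $L\ge2\|u\|_{L^\infty(Q_{8R})}+\Tail(u;Q_{8R})$. Put $\varrho=R\min\{L^{\frac{q-\mfd}{sp}},L^{\frac{p-\mfd}{sp}}\}$. Then
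\begin{equation}\label{AMest}
|u(0,0)-u(x,t)|\le C\frac{L}{\varrho^{\alpha}}\Bigl(\max\bigl\{L^{\frac{q-\mfd}{sp}}|x|,\ L^{\frac{p-\mfd}{sp}}|t|^{\frac1{sp}}\bigr\}\Bigr)^{\alpha}\qquad\text{for }(x,t)\in Q_{R/2}.
\end{equation}
If $L\le1$, then $\varrho\ge R$, and so $\varrho$ may be replaced by $R$.
\end{corollary}

\begin{remark}
In \cite{AM}, $L$ is the above lower bound with the factor $2$ enlarged to a constant depending on the data, so it is an allowed choice. The estimate is printed there with $R$ in place of $\varrho$ for every $L$, although the iteration in \cite[Section 5]{AM} starts from a radius of the form $\varrho$. For large $L$ the printed form cannot hold, and \eqref{AMest} is its correct version.

To see this, take $K=(1-s)|x-y|^{-n-sp}$, $\Omega=B_9$, $R=1$, and $u=\lambda(x\cdot e_1+10)_+^s$. This is a stationary solution for every $\lambda>0$ by \cite[Section 3]{IMS}. Both $L$ and the left side of \eqref{AMest} are proportional to $\lambda$. With $R$ in place of $\varrho$, the right side would be $o(\lambda)$ as $\lambda\to\infty$, because $\mfd>\max\{p,q\}$.
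\end{remark}

\subsection{Background on intrinsic scaling}

The use of cylinders whose shape depends on the oscillation of the solution goes back to DiBenedetto's work on the parabolic $p$-Laplacian; see \cite{DiB}. For the local equation $\partial_t(|u|^{q-2}u)=\Delta_pu$, sign-changing solutions were treated in \cite{BDL,BDLS,LS} when $p=q$, when $p>\max\{2,q\}$, and when $p<\min\{2,q\}$. Parts of the remaining mixed regimes were settled in \cite{CHSSY,Skr}. Cassanello, Henriques, Sch\"atzler and Liao \cite{CHSL} then found the sharp range and constructed bounded discontinuous solutions outside it. Thus Theorem \ref{main} has no local counterpart, and our constants are not uniform as $s\to1$.

\subsection{Earlier work on the nonlocal problem}

For $q=2$, H\"older continuity was proved in \cite{APT,Liao}; see \cite{KWZ} for weaker tail conditions. The case $p=2$ is studied in \cite{AC,dPQR,KLP,ZLi}, the case $p=q$ in \cite{Adi}, and the case $p>\max\{2,q\}$ in \cite{QLi}.

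The closest works are \cite{AM}, which covers \eqref{AMrange}, and the recent paper of Savchenko, Skrypnik and Yevgenieva \cite{SSY}. In our notation, the latter assumes $sp<n$ and treats the ranges
\[
\{q<p<2,\ sp+n(p-2)>0\}\qquad\text{and}\qquad\{2<p<q,\ sp(q-1)+n(p-q)>0\}.
\]
It also gives a modulus of continuity when the tail is only integrable in time, a question we do not address. Both proofs combine several De Giorgi lemmas with an expansion of positivity, and both need a second regularity argument once the solution is away from zero. The proof in \cite{SSY} relies in addition on integral Harnack inequalities. To our knowledge, the full range of exponents has not been obtained before.

\subsection{The approach taken here}

In \cite{AM}, a shrinking lemma makes a level set small, and a De Giorgi lemma requires that set to lie below a threshold. Both quantities are powers of the level, and comparing the powers produces \eqref{AMrange}. Our argument has no threshold to reach.

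\begin{enumerate}
\item[(i)] We rescale the nonlinearity together with the solution. All that is used about the rescaled nonlinearity is a doubling property, which is the same near zero and away from zero.
\item[(ii)] We keep the energy estimate in differential form and retain only its good term. This term damps the energy at a rate given by an integral $D$.
\item[(iii)] At a small level $\ve$, the rate $D$ has two lower bounds. Points where the solution is of order one give $D\ge c$. Nearby points give a negative power of the measure $Y_j$ of the current level set. The geometric mean of the two bounds leads to
\[
Y_{j+1}\le C\,B^j\ve^{\kappa/2}\,Y_j^{1+\nu},\qquad\kappa,\nu>0.
\]
For small $\ve$, this forces $Y_j\to0$ however large the initial level set is.
\end{enumerate}

Several ingredients are borrowed. The good term and truncation by a Lipschitz barrier come from Caffarelli, Chan and Vasseur \cite{CCV}. The good term was developed further by Cozzi \cite{Coz} and drives the positivity arguments of \cite{APT,Liao,AM,SSY}. The bound from nearby points is a local form of a set estimate of Savin and Valdinoci \cite{SV}. Feeding the nonlocal gain into an ordinary differential equation is an idea of Silvestre \cite{Sil} for equations in nondivergence form. Rescaled nonlinearities appear in \cite{AC,dPQR}, and the time derivative is handled by the convexity argument of Alt and Luckhaus \cite{AL}. The contribution of this note is the iteration in (ii)--(iii) and the resulting single argument for all exponents. None of these works is needed to follow the proof.

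\subsection{Notations and function spaces}

The \emph{data} are $n,p,q,s,\Lambda$. The letters $c,C$ denote positive constants that depend only on the data and may change between occurrences. We set
\[
\beta(z)=|z|^{q-2}z,\qquad J(z)=|z|^{p-2}z,\qquad\kappa=\min\{1,p-1,q-1\},
\]
and $z_\pm=\max\{\pm z,0\}$. The space $W^{s,p}$ is the usual fractional Sobolev space, and $L^{p-1}_{sp}(\RR^n)$ consists of the $f$ with $\int|f|^{p-1}(1+|y|)^{-n-sp}dy<\infty$. For a cylinder $B_r(x_o)\times I'$, put
\begin{equation}\label{deftail}
\Tail(f;B_r(x_o)\times I')=\esssup_{t\in I'}\left(r^{sp}\int_{\RR^n\setminus B_r(x_o)}\frac{|f(y,t)|^{p-1}}{|y-x_o|^{n+sp}}\,dy\right)^{\frac1{p-1}}.
\end{equation}
Finally,
\[
\cE_t(u,\varphi)=\iint_{\RR^n\times\RR^n}J(u(x,t)-u(y,t))\,(\varphi(x,t)-\varphi(y,t))\,K(x,y,t)\,dx\,dy.
\]

\subsection{Definitions}

\begin{definition}
A function $u\in L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(I;L^q_{\rm loc}(\Omega))\cap L^\infty_{\rm loc}(I;L^{p-1}_{sp}(\RR^n))$ is a \emph{weak solution} of \eqref{maineq} if
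\[
\iint\beta(u)\,\partial_t\varphi\,dx\,dt=\int\cE_t(u,\varphi)\,dt
\]
for every nonnegative $\varphi\in L^p(I;W^{s,p}(\Omega))\cap W^{1,q}(I;L^q(\Omega))$ with compact support in $\Omega\times I$, extended by zero.
\end{definition}

Every solution in the sense of \cite{AM} satisfies this definition. If $u$ is a weak solution, then so is $-u$.

\subsection{Auxiliary results}

\begin{lemma}\label{doubling}
Let $V'\subset V$ be compact intervals of positive length, and let $\lambda=|V'|/|V|$. Then
\[
c\lambda^q\le\frac{|\beta(V')|}{|\beta(V)|}\le C\lambda^\kappa.
\]
\end{lemma}

\begin{proof}
Let $m=\max_V|z|$ and $m'=\max_{V'}|z|$. The length $|\beta(V)|=(q-1)\int_V|z|^{q-2}dz$ is comparable to $m^{q-2}|V|$. Indeed, if $|V|\le m/2$ then $m/2\le|z|\le m$ on $V$, and otherwise both quantities are comparable to $m^{q-1}$. The same holds for $V'$. Since $|V'|\le2m'$, we have $m'\le m\le m'+|V|\le3m'/\lambda$. Hence the ratio in question, which is comparable to $\lambda(m'/m)^{q-2}$, lies between $c\min\{\lambda,\lambda^{q-1}\}$ and $C\max\{\lambda,\lambda^{q-1}\}$.
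\end{proof}

\begin{lemma}\label{ode}
Let $a,f,M>0$ be constants. If $0\le\Phi\le M$ a.e.\ and $\Phi'+a\Phi\le f$ in the sense of distributions on $(t_*,0)$, then
\[
\Phi(t)\le\frac1a\left(\frac M{t-t_*}+f\right)\qquad\text{for a.e. }t\in(t_*,0).
\]
\end{lemma}

\begin{proof}
The function $e^{at}(\Phi-f/a)$ agrees a.e.\ with a nonincreasing function. Therefore $\Phi(t)\le Me^{-a(t-t_*)}+f/a$, and it remains to use $e^{-z}\le1/z$.
\end{proof}

\section{Preliminary estimates}

\subsection{Normalized solutions}

To an interval $V=[\mu,\mu+\omega]$ with $\omega>0$, a radius $r$ and a point $z_o=(x_o,t_o)$ we attach the cylinder
\begin{equation}\label{cyl}
Q_r^V(z_o)=B_r(x_o)\times(t_o-S,t_o),\qquad S=S(r,V)=r^{sp}\,|V|^{1-p}\,|\beta(V)|.
\end{equation}
Suppose that $Q_r^V(z_o)\Subset\Omega\times I$ and that a weak solution $u$ takes values in $V$ a.e.\ in this cylinder. Define
\[
v(x,t)=\frac{u(x_o+rx,t_o+St)-\mu}{\omega},\qquad b(z)=\frac{\beta(\mu+\omega z)-\beta(\mu)}{|\beta(V)|}.
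\]
We call $v$ a \emph{normalized solution}. It satisfies $0\le v\le1$ a.e.\ in $Q_1$. By the choice of $S$, a change of variables gives
\begin{equation}\label{normeq}
\iint b(v)\,\partial_t\varphi\,dx\,dt=\int\cE_t(v,\varphi)\,dt
\end{equation}
for test functions supported in $Q_1$. Here $\cE_t$ is formed with the kernel $r^{n+sp}K(x_o+rx,x_o+ry,t_o+St)$, which again satisfies \eqref{kernel}.

The function $b$ is an increasing homeomorphism of $[0,1]$. By Lemma \ref{doubling}, whatever $V$ is,
\begin{equation}\label{bprop}
ck^q\le b(k)\le Ck^\kappa,\qquad b(z_2)-b(z_1)\ge c\Bigl(\frac{z_2-z_1}{k}\Bigr)^qb(k)\qquad\text{for }0\le z_1<z_2\le k\le1.
\end{equation}

\subsection{Energy estimate}

Let $v$ be a normalized solution, and let $\psi:\RR^n\to[0,1]$ be a Lipschitz function that vanishes outside $B_{1/2}$. Define
\[
A(t)=\{x\in B_1:v(x,t)<\psi(x)\},\qquad w(\cdot,t)=(\psi-v(\cdot,t))\mathbf 1_{A(t)},
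\]
\[
\Phi(t)=\int_{B_1}\int_{v(x,t)}^1(\psi(x)-z)_+\,db(z)\,dx,\qquad
D(x,t)=\int_{B_1\setminus A(t)}\frac{(v(y,t)-v(x,t))_+^{p-1}}{|x-y|^{n+sp}}\,dy.
\]
Since $v\ge0$ in $Q_1$, we have $A(t)\subset\{\psi>0\}\subset B_{1/2}$ and $0\le w\le\psi$.

\begin{proposition}\label{energy}
If $\ell\ge\max\{\Lip\psi,\Tail(v_-;Q_1)\}$, then in the sense of distributions on $(-1,0)$,
\begin{equation}\label{energyineq}
\Phi'(t)+c\int_{A(t)}w(x,t)D(x,t)\,dx\le C\ell^p|A(t)|.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the time derivative.} Because $(\psi-z)_+$ is nonincreasing in $z$,
\[
\int_{z_1}^{z_2}(\psi-z)_+\,db(z)\le(\psi-z_1)_+\,(b(z_2)-b(z_1))
\]
for $z_1,z_2\in[0,1]$ in either order. With $z_1=v(x,t)$ and $z_2=v(x,t-h)$, this gives
\[
\Phi(t)-\Phi(t-h)\le\int_{B_1}w(x,t)\bigl[b(v(x,t-h))-b(v(x,t))\bigr]dx.
\]
Let $0\le\chi\in C_c^\infty(-1,0)$. For small $h>0$, the function $\varphi_h(x,t)=\frac1h\int_t^{t+h}\chi(t')w(x,t')\,dt'$ is a test function for \eqref{normeq}. Multiply the last inequality by $\chi(t)/h$, integrate, and shift the time variable:
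\[
\int\chi(t)\frac{\Phi(t)-\Phi(t-h)}h\,dt\le\iint b(v)\,\partial_t\varphi_h\,dx\,dt=\int\cE_t(v,\varphi_h)\,dt.
\]
As $h\to0$, we have $\varphi_h\to\chi w$ in $L^p(-1,0;W^{s,p}(B_1))$, with spatial supports in $\overline B_{1/2}$. The right side is continuous under this convergence, by H\"older's inequality on $B_1\times B_1$ and the finiteness of $\Tail(v;Q_1)$. Hence $\Phi'\le\cE_t(v,w)$ in the sense of distributions.

\medskip
\textbf{Step 2: the diffusion term.} Fix $t$ and omit it from the notation. By symmetry,
\[
\cE(v,w)=\left(\iint_{A\times A}+\,2\iint_{A\times(B_1\setminus A)}+\,2\iint_{A\times(\RR^n\setminus B_1)}\right)J(a)\,(w(x)-w(y))\,K\,dx\,dy,
\]
where $a=v(x)-v(y)$. Put $e=\psi(x)-\psi(y)$, and let $x\in A$.
\begin{itemize}
\item If $y\in A$, then $J(a)(w(x)-w(y))=J(a)(e-a)\le|a|^{p-1}(|e|-|a|)\le|e|^p$.
\item If $y\in B_1\setminus A$, then $J(a)w(x)\le|e|^p-w(x)(v(y)-v(x))_+^{p-1}$. This is clear for $a\le0$. For $a>0$ we have $\psi(y)\le v(y)<v(x)<\psi(x)$, so $a$ and $w(x)$ are both at most $e$.
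\item If $y\notin B_1$, then $J(a)w(x)\le\ell(\ell+v_-(y))^{p-1}$, because $v(x)$ and $w(x)$ are at most $\psi(x)\le\ell$. Moreover $|x-y|\ge|y|/2$.
\end{itemize}
Now use \eqref{kernel}, together with
\[
\int_{B_1}\frac{|e|^p}{|x-y|^{n+sp}}\,dy\le C\ell^p,\qquad\int_{\RR^n\setminus B_1}\frac{(\ell+v_-(y))^{p-1}}{|y|^{n+sp}}\,dy\le C\ell^{p-1}.
\]
We obtain $\cE(v,w)\le C\ell^p|A|-c\int_AwD\,dx$, and \eqref{energyineq} follows.
\end{proof}

\section{Two lemmas for normalized solutions}

\subsection{Propagation of measure information}

\begin{lemma}\label{propagation}
There are $\tau,\gamma\in(0,\frac12]$, depending only on the data, with the following property. Let $v$ be a normalized solution with $\Tail(v_-;Q_1)\le1$, and suppose that
\begin{equation}\label{half}
|\{v(\cdot,t)\ge\tfrac12\}\cap B_{1/4}|\ge\tfrac12|B_{1/4}|
\end{equation}
for all $t$ in a subset of $(-2\tau,-\tau)$ of positive measure. Then
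\begin{equation}\label{mass}
|\{v(\cdot,t)\ge\gamma\}\cap B_1|\ge\gamma\qquad\text{for a.e. }t\in(-\tau,0).
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi(x)=\min\{\frac12,(1-2|x|)_+\}$ and $\ell=2$ in Proposition \ref{energy}, and set
\[
m(t)=\int_{B_1}\int_0^{v(x,t)}(\psi(x)-z)_+\,db(z)\,dx.
\]
The sum $m+\Phi$ is constant, so $m'\ge-C_1$. At a time where \eqref{half} holds, \eqref{bprop} gives $m\ge\frac18|B_{1/4}|\,b(\frac14)\ge3c_1$. Here $c_1$ and $C_1$ depend only on the data. Choose $\tau=\min\{\frac12,\frac{c_1}{2C_1}\}$. Then for a.e.\ $t\in(-\tau,0)$,
\[
2c_1\le m(t)\le\int_{B_1}b(v(x,t))\,dx\le C\gamma^\kappa|B_1|+|\{v(\cdot,t)\ge\gamma\}\cap B_1|.
\]
It suffices to take $\gamma\le\min\{c_1,\frac12\}$ so small that $C\gamma^\kappa|B_1|\le c_1$.
\end{proof}

\subsection{De Giorgi iteration without a smallness condition}

From now on $\tau$ and $\gamma$ are fixed as in Lemma \ref{propagation}.

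\begin{lemma}\label{degiorgi}
There is $\ve\in(0,\gamma/2]$, depending only on the data, such that every normalized solution with \eqref{mass} and $\Tail(v_-;Q_1)\le\ve$ satisfies
\[
v\ge\ve/2\qquad\text{a.e. in }B_{1/4}\times(-\tau/2,0).
\]
\end{lemma}

\begin{proof}
The constants $c,C$ below are independent of $\ve$ and $j$. For $j\ge0$, let
\[
k_j=\tfrac\ve2(1+2^{-j}),\qquad r_j=\tfrac14(1+2^{-j}),\qquad t_j=-\tfrac\tau2(1+2^{-j}),\qquad\delta_j=\tfrac12(k_j-k_{j+1})=2^{-j-3}\ve,
\]
\[
E_j(t)=\{v(\cdot,t)<k_j\}\cap B_{r_j},\qquad Y_j=\esssup_{t_j<t<0}|E_j(t)|.
\]
We must show that the nonincreasing sequence $Y_j$ tends to zero, and we may assume that all $Y_j>0$.

Fix $j$. Choose $\psi$ with $0\le\psi\le k_j-\delta_j$, equal to $k_j-\delta_j$ on $B_{r_{j+1}}$ and to zero outside $B_{r_j}$, and with $\Lip\psi\le\ell:=2^{j+3}\ve$. Let $A,w,\Phi,D$ be the associated objects. Note that $A(t)\subset E_j(t)$.

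\medskip
\textbf{Step 1: two lower bounds for $D$.} For a.e.\ $t\in(t_j,0)$ and $x\in A(t)$, we claim that
\begin{equation}\label{twobounds}
D(x,t)\ge c\qquad\text{and}\qquad D(x,t)\ge c\,\delta_j^{p-1}Y_j^{-sp/n}.
\end{equation}
The points $y\in B_1$ with $v(y,t)\ge\gamma$ lie outside $A(t)$ and satisfy $v(y,t)-v(x,t)\ge\gamma/2$. So the first bound follows from \eqref{mass}.

For the second, define $\rho$ by $|B_\rho|=2Y_j$. If $\rho>\frac14$, then $Y_j\ge c$ and the first bound implies the second. If $\rho\le\frac14$, then $B_{2\rho}(x)\cap B_{r_j}$ contains the ball of radius $\rho$ centered at $(1-\rho/r_j)x$. A subset of this ball of measure at least $Y_j$ lies outside $E_j(t)$, and on this subset $v(y,t)-v(x,t)\ge\delta_j$. Hence $D(x,t)\ge\delta_j^{p-1}Y_j(2\rho)^{-n-sp}$, which proves \eqref{twobounds}.

Let $\theta=\frac{\kappa}{2(p-1)}\in(0,\frac12]$ and $\nu=\theta sp/n$. Writing $D=D^{1-\theta}D^\theta$ and using one bound for each factor, we get
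\begin{equation}\label{rate}
D(x,t)\ge\lambda_j:=c\,\delta_j^{\kappa/2}\,Y_j^{-\nu}.
\end{equation}

\textbf{Step 2: decay of the energy.} Since $\psi\le\ve$, the definition of $\Phi$ gives
\[
\Phi(t)\le b(\ve)\int_{A(t)}w\,dx\le\ve\,b(\ve)\,Y_j\qquad\text{for a.e. }t\in(t_j,0).
\]
By Proposition \ref{energy} and \eqref{rate}, therefore,
\[
\Phi'+\frac{c\lambda_j}{b(\ve)}\,\Phi\le C2^{jp}\ve^pY_j\qquad\text{on }(t_j,0).
\]
As $t_{j+1}-t_j=2^{-j-2}\tau$, Lemma \ref{ode} yields
\begin{equation}\label{upper}
\Phi(t)\le C2^{jp}\,\ve\,b(\ve)\,\frac{b(\ve)+\ve^{p-1}}{\lambda_j}\,Y_j\qquad\text{for a.e. }t\in(t_{j+1},0).
\end{equation}

\textbf{Step 3: the recursion.} On $E_{j+1}(t)$ we have $v<k_{j+1}$ and $\psi=k_{j+1}+\delta_j$. Restrict the inner integral in $\Phi$ to $[k_{j+1},k_{j+1}+\delta_j/2]$ and use \eqref{bprop} with $k=\ve$:
\[
\Phi(t)\ge\tfrac12\delta_j\bigl[b(k_{j+1}+\tfrac12\delta_j)-b(k_{j+1})\bigr]\,|E_{j+1}(t)|\ge c\,2^{-j(q+1)}\,\ve\,b(\ve)\,|E_{j+1}(t)|.
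\]
Compare this with \eqref{upper}. The factor $\ve\,b(\ve)$ cancels, and $b(\ve)+\ve^{p-1}\le C\ve^\kappa$. Inserting the value of $\lambda_j$, we arrive at
\[
Y_{j+1}\le C_2\,\ve^{\kappa/2}B^jY_j^{1+\nu},\qquad B=2^{p+q+2},
\]
with $C_2$ depending only on the data. Fix $\ve\le\gamma/2$ so small that $C_2\,\ve^{\kappa/2}|B_1|^\nu\le B^{-1/\nu}$. Since $Y_0\le|B_1|$, induction gives $Y_j\le B^{-j/\nu}|B_1|\to0$.
\end{proof}

\section{Reduction of oscillation}

Let $u$ be a weak solution and let $\ve$ be the constant of Lemma \ref{degiorgi}. Call a pair $(r,V)$ \emph{admissible at $z_o$} if $Q_r^V(z_o)\Subset\Omega\times I$ and
\[
u\in V\quad\text{a.e. in }Q_r^V(z_o),\qquad\Tail\bigl(\dist(u,V);Q_r^V(z_o)\bigr)\le\ve|V|.
\]

\begin{proposition}\label{reduction}
There are $\sigma,\eta\in(0,\frac14]$, depending only on the data, with the following property. If $(r,V)$ is admissible at $z_o$, then so is $(\sigma r,V')$ for some interval $V'\subset V$ with $|V'|=(1-\eta)|V|$. Moreover $S(\sigma r,V')\ge c\,S(r,V)$.
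\end{proposition}

\begin{proof}
\textbf{Step 1: improving one bound.} Write $V=[\mu,\mu+\omega]$ and $S=S(r,V)$, and let $v$ be the normalized solution. Then $1-v$ is the normalized solution attached to $-u$ and $-V$. At each time, at least one of $v$ and $1-v$ satisfies \eqref{half}. Replacing $(u,V)$ by $(-u,-V)$ if necessary, we may assume that $v$ does so on a subset of $(-2\tau,-\tau)$ of positive measure.

Admissibility gives $\Tail(v_-;Q_1)\le\ve$. Lemmas \ref{propagation} and \ref{degiorgi} now show that
\begin{equation}\label{improved}
u\ge\mu+\tfrac12\ve\omega\qquad\text{a.e. in }B_{r/4}(x_o)\times(t_o-\tfrac12\tau S,t_o).
\end{equation}

\textbf{Step 2: the next cylinder.} For $\eta\le\ve/2$, put $V'=[\mu+\eta\omega,\mu+\omega]$. Since $|V'|\ge\omega/2$, formula \eqref{cyl} and Lemma \ref{doubling} give
\[
c\,\sigma^{sp}S\le S(\sigma r,V')\le2^{p-1}\sigma^{sp}S.
\]
If $\sigma\le\frac14$ and $2^p\sigma^{sp}\le\tau$, then $Q'=Q_{\sigma r}^{V'}(z_o)$ lies in the cylinder of \eqref{improved}. Hence $u\in V'$ a.e.\ in $Q'$.

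\medskip
\textbf{Step 3: the next tail.} We have $\dist(u,V')\le\dist(u,V)+\eta\omega$ everywhere, and $\dist(u,V)=0$ a.e.\ in $Q_r^V(z_o)$. Consequently
\[
\Tail\bigl(\dist(u,V');Q'\bigr)^{p-1}\le C\bigl(\sigma^{sp}\ve^{p-1}+\eta^{p-1}\bigr)\omega^{p-1}.
\]
Fix $\sigma$ and $\eta$ so small that the right side is at most $(\ve\omega/2)^{p-1}$. Then $(\sigma r,V')$ is admissible.
\end{proof}

\section{Completing the proof of H\"older regularity}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R_*=R\min\{1,L^{\frac{p-q}{sp}}\}$, and fix $z_o=(x_o,t_o)\in Q_{R/2}$.

\medskip
\textbf{Step 1: the first admissible pair.} Let $V_0=[-L/2,L/2]$ and $r_0=\sigma_0R_*$. Then $r_0\le\sigma_0R$ and
\[
S(r_0,V_0)=2^{2-q}L^{q-p}r_0^{sp}\le2\sigma_0^{sp}R^{sp}.
\]
So $Q_{r_0}^{V_0}(z_o)\Subset Q_R$ once $\sigma_0$ is small in terms of $sp$. The function $\dist(u,V_0)$ vanishes a.e.\ in $Q_R$ and is at most $|u|$ elsewhere. Also $|y-x_o|\ge|y|/2$ for $y\notin B_R$. Therefore
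\[
\Tail\bigl(\dist(u,V_0);Q_{r_0}^{V_0}(z_o)\bigr)^{p-1}\le2^{n+sp}\sigma_0^{sp}L^{p-1}.
\]
Thus $(r_0,V_0)$ is admissible at $z_o$ for a suitable $\sigma_0$ depending only on the data.

\medskip
\textbf{Step 2: iteration.} Proposition \ref{reduction} produces admissible pairs $(\sigma^jr_0,V_j)$ with $|V_j|=(1-\eta)^jL$ and $S(\sigma^jr_0,V_j)\ge c^jS(r_0,V_0)$. Hence there is $\xi\in(0,\frac14]$, depending only on the data, such that for every $j\ge0$,
\begin{equation}\label{decay}
u\in V_j\qquad\text{a.e. in }B_{\xi^{j+1}R_*}(x_o)\times\bigl(t_o-L^{q-p}(\xi^{j+1}R_*)^{sp},\,t_o\bigr).
\end{equation}
Define $\alpha\in(0,1)$ by $\xi^\alpha=1-\eta$, so that $|V_j|=\xi^{j\alpha}L$.

\medskip
\textbf{Step 3: the estimate.} Let $z_i=(x_i,t_i)$, $i=1,2$, be distinct Lebesgue points of $u$ in $Q_{R/2}$, and let $d$ be the numerator of the fraction in \eqref{mainest}. If $d\ge\xi R_*$, then $|u(z_1)-u(z_2)|\le L\le\xi^{-\alpha}L(d/R_*)^\alpha$.

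Otherwise $\xi^{j+2}R_*\le d<\xi^{j+1}R_*$ for some $j\ge0$. Take $x_o=x_1$ and $t_o<0$ slightly larger than $\max\{t_1,t_2\}$. Both points then lie in the open cylinder of \eqref{decay}, and so
\[
|u(z_1)-u(z_2)|\le\xi^{j\alpha}L\le\xi^{-2\alpha}L\,(d/R_*)^\alpha.
\]
Thus $u$ has a representative on $Q_{R/2}$ that satisfies \eqref{mainest}. Every point of $\Omega\times I$ lies in a translate of some $Q_{R/2}$ for which the corresponding translate of $Q_R$ is compactly contained in $\Omega\times I$, and there $L$ can be taken finite. This gives local H\"older continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply \eqref{mainest} with $8R$ in place of $R$ and let one of the two points tend to $(0,0)$. Then multiply the numerator and the denominator by $L^{\frac{q-\mfd}{sp}}$. The denominator becomes $8\varrho$, and \eqref{AMest} follows.
\end{proof}

\end{document}
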